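\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\dOm}{\partial\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\ib}{\int_{\partial\Omega}}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\title{A sharp uniqueness criterion for stationary solutions to chemotaxis--consumption models with oxygen supply through the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\small
Braukhoff and Lankeit showed that a chemotaxis--consumption model with constant sensitivity and the boundary condition $\partial_\nu c=(\gamma-c)g$ has exactly one stationary state of each mass. We determine the positive sensitivities $\chi$ for which this remains true. The system
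\[
\begin{cases}
0=\na\cdot(D(n)\na n-n\chi(c)\na c)\\
0=\Delta c-nc
\end{cases}
\]
always has a solution of any prescribed mass. The solution is unique for all domains, masses, $D$ and $g$ if and only if $\chi$ satisfies an explicit family of inequalities on $(0,\gamma)$. Otherwise, three solutions of equal mass occur for suitable data in every smooth bounded domain of dimension $N\ge3$, and in some planar domains. For $\chi(c)=c^{-\theta}$ the criterion reads $\theta\le1$, and for the receptor law $\chi(c)=(1+c)^{-2}$ it reads $\gamma\le\gamma_*\approx6.41$. The existence and uniqueness results cover Lipschitz domains and mixed, non-constant boundary data.
\end{abstract}

\section{Introduction}

\subsection{Chemotaxis--consumption models}
Aerobic bacteria in a drop of water swim towards the oxygen that they consume, and they accumulate where it enters the drop \cite{tuval}. The resulting models are surveyed in \cite{survey}. If the fluid is at rest and the gas exchange is described as in \cite{braukhoff}, equilibria of the bacterial density $n$ and the oxygen concentration $c$ solve
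\begin{equation}\label{BLsystem}
\begin{cases}
0=\Delta n-\na\cdot(n\na c),\qquad 0=\Delta c-nc&\text{in }\Om,\\
\partial_\nu n=n\partial_\nu c,\qquad \partial_\nu c=(\gamma-c)g&\text{on }\dOm.
\end{cases}
\end{equation}
Let $\Om\subset\R^N$ be a bounded $C^{2+\beta}$ domain, $\gamma>0$, and let $g\ge0$, $g\not\equiv0$, be of class $C^{1+\beta}$. Braukhoff and Lankeit \cite[Theorem 1.1]{BL} proved that \eqref{BLsystem} then has exactly one solution of each mass $\io n>0$, and that this solution is positive and non-constant.

\subsection{The sensitivity}
In \eqref{BLsystem}, the response to a gradient does not depend on the oxygen level. Commonly used laws do depend on it, for example the logarithmic law $\chi(c)=\kappa/c$ of \cite{KS} and the receptor law $\chi(c)=\kappa/(1+c)^2$ of \cite{LS}. We therefore consider
\begin{equation}\label{system}
\begin{cases}
0=\na\cdot(D(n)\na n-n\chi(c)\na c)&\text{in }\Om,\\
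0=\Delta c-nf(c)&\text{in }\Om,\\
D(n)\partial_\nu n=n\chi(c)\partial_\nu c&\text{on }\dOm,\\
\partial_\nu c=(c_*-c)g&\text{on }\dOm\setminus\Gamma,\\
c=c_*&\text{on }\Gamma.
\end{cases}
\end{equation}
Since an aggregate uses up the substance that attracts it, one may expect uniqueness for every $\chi>0$. We will see that this is false, and we will find the exact borderline.

\subsection{Previous work on stationary states}
For constant sensitivity, counterparts of \cite{BL} are due to Lee, Wang and Yang \cite{LWY} and Lankeit and Winkler \cite{LW} for Dirichlet data, and to Heihoff and Knosalla \cite{HK} for a prescribed inflow. Stability is studied in \cite{FLM,LiLi}.

For the logarithmic law with Dirichlet data, Ahn and Lankeit \cite{AL} prove uniqueness in smooth domains. They obtain existence for all masses if $N\le2$, or under a geometric condition that holds for balls. Carrillo, Li, Wang and Yang \cite{CLWY} treat the same law with constant boundary values in general smooth domains. Yang and Ahn \cite{YA} allow general sensitivities, but for small mass. Cheng, Lai and Song \cite{CLS} consider a class of motilities with repulsive drift and large nutrient diffusivity.

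The uniqueness proofs in \cite{BL,AL,HK} arrange all solutions in a one-parameter family and show that $n$ increases \emph{pointwise} along it. We adopt this reduction, and the idea of differentiating the mass, from \cite{BL}. However, we estimate the derivative of the mass as a whole, which is what leads to an optimal condition. We are not aware of earlier examples of non-uniqueness for \eqref{system} with $\chi>0$.

\subsection{Statement of the main results and plan of the article}
Throughout the article, $\gamma>0$, and we assume that
\begin{equation}\label{cond:Om}
\begin{gathered}
\Om\subset\R^N\text{ is a bounded Lipschitz domain},\qquad \Gamma\subset\dOm\text{ is measurable},\\
0\le g\in L^\infty(\dOm),\qquad \Gamma\cup\{g>0\}\text{ has positive surface measure},\\
c_*\in H^1(\Om),\qquad 0<\essinf c_*\le c_*\le\gamma,
\end{gathered}
\end{equation}
and that
\begin{equation}\label{cond:coeff}
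\begin{gathered}
\chi,D\in C^0((0,\infty))\text{ are positive},\qquad \int_0^1\frac{D(s)}s\,ds=\int_1^\infty\frac{D(s)}s\,ds=\infty,\\
f\in C^1([0,\infty)),\qquad f(0)=0,\qquad f'\ge0,\qquad f>0\text{ on }(0,\infty).
\end{gathered}
\end{equation}
In particular, $\chi$ may have any singularity at $0$. We write
\[
V:=\{\ph\in H^1(\Om)\mid \ph=0\text{ on }\Gamma\},\qquad \A(\psi,\ph):=\io\na\psi\cdot\na\ph+\ib g\psi\ph .
\]
A \emph{solution} of \eqref{system} is a pair of functions $n,c\in H^1(\Om)\cap L^\infty(\Om)$ with positive essential infima such that $c-c_*\in V$ and
\[
\io(D(n)\na n-n\chi(c)\na c)\cdot\na\psi=0,\qquad \A(c,\ph)+\io nf(c)\ph=\ib gc_*\ph
\]
for all $\psi\in H^1(\Om)$ and $\ph\in V$. By the \emph{Robin problem} we mean the case $\Gamma=\emptyset$, $c_*\equiv\gamma$. Its solutions are classical, by elliptic regularity, if $\Om$ and $g$ are as in \cite{BL} and $\chi$ and $D$ are smooth.

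The criterion is stated in terms of $u:=1/\chi$. It requires that
\begin{equation}\label{crit}\tag{$\mathrm C_\gamma$}
\begin{gathered}
\sum_{i=1}^k\frac{u(s_i)-u(s_{i-1})}{s_{i-1}s_i}\le\frac{u(s_0)}{s_0^2}+\frac{u(s_k)}{s_k(\gamma-s_k)}\\
\text{for all }k\ge1\text{ and }0<s_0<\dots<s_k<\gamma .
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:main}
For every $m>0$, problem \eqref{system} has a solution with $\io n=m$. Both components of every solution are non-constant. The solution of mass $m$ is unique if
\begin{itemize}
\item[(i)] $f(s)=s$ and \eqref{crit} holds, or
\item[(ii)] $\chi$ is nondecreasing on $(0,\gamma]$ and $f$ is any function as in \eqref{cond:coeff}.
\end{itemize}
\end{theorem}

The case $\chi\equiv D\equiv1$, $f(s)=s$ recovers the theorem of \cite{BL}, since classical solutions of \eqref{BLsystem} with positive mass are positive \cite[Lemmata 3.2 and 4.1]{BL}. It also covers the truncated ball with discontinuous $g$, which is treated only numerically there. Neither condition on $\chi$ can be weakened:

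\begin{theorem}\label{thm:sharp}
Let $f(s)=s$ and suppose that \eqref{crit} fails. Consider the Robin problem with $D\equiv d$.
\begin{itemize}
\item[(i)] Let $N\ge3$, $\beta\in(0,1)$, and let $\Om$ be any bounded $C^{2+\beta}$ domain. For every sufficiently small $d>0$ there is $g\in C^{1+\beta}(\dOm)$, $g\ge0$, $g\not\equiv0$, such that for each $m$ in some non-empty open interval there are at least three solutions of mass $m$.
\item[(ii)] Let $N\ge2$. For every sufficiently small $d>0$, the same conclusion holds in some smooth bounded domain with a constant $g>0$.
\end{itemize}
If we only suppose that $\chi$ fails to be nondecreasing on $(0,\gamma]$, then (i) and (ii) hold for a suitable $f$ as in \eqref{cond:coeff}.
\end{theorem}

For linear consumption, \eqref{crit} is therefore \emph{equivalent} to uniqueness for all $D$, $g$ and $m$ in any single smooth domain of dimension $N\ge3$, for instance a ball. The criterion can be evaluated for the usual laws.

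\begin{cor}\label{cor:examples}
Let $f(s)=s$ and $\kappa>0$.
\begin{itemize}
\item[(a)] If $s\mapsto s\chi(s)$ is nondecreasing on $(0,\gamma)$, then \eqref{crit} holds.
\item[(b)] For $\chi(s)=\kappa s^{-\theta}$, condition \eqref{crit} holds if and only if $\theta\le1$. If $\theta>1$, non-uniqueness occurs with $D\equiv1$ for all sufficiently small $\gamma$.
\item[(c)] If $1/\chi$ is convex, then \eqref{crit} holds if and only if
\[
\gamma\le\gamma_*:=\inf\Big\{b+\frac{a^2\chi(a)}{a\chi(a)-(a+b)\chi(b)}\ \Big|\ 0<a<b,\ a\chi(a)>(a+b)\chi(b)\Big\}.
\]
For $\chi(s)=\kappa(1+s)^{-2}$ we have $6\le\gamma_*\le\frac{200}{31}$. (Numerically, $\gamma_*\approx6.41$.)
\end{itemize}
\end{cor}

In some geometries no condition on $\chi$ is needed. In particular, Theorem \ref{thm:sharp} cannot be extended to $N=1$, and in its first part $g$ cannot in general be constant.

\begin{theorem}\label{thm:geometry}
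Let $f(s)=s$. For all $\chi$ and $D$ as in \eqref{cond:coeff}, there is exactly one solution of each mass $m>0$
\begin{itemize}
\item[(i)] for the Robin problem in an interval, or in a ball with constant $g$;
\item[(ii)] for $\Gamma=\dOm$ and $c_*\equiv\gamma$, if $\dOm$ is smooth and has nonnegative mean curvature.
\end{itemize}
\end{theorem}

We do not obtain an exact criterion for an individual nonlinear $f$, for a fixed $D$, or for a prescribed planar domain.

Section \ref{sec:scalar} deals with the scalar equation behind \eqref{system}. Its main step is Lemma \ref{lem:monotone}, in which \eqref{crit} yields monotonicity of the mass. Theorem \ref{thm:main} follows in Section \ref{sec:system}. In Section \ref{sec:nonunique} we turn any chain $s_0<\dots<s_k$ that violates \eqref{crit} into a counterexample, in which the bacteria gather at just these oxygen levels. Section \ref{sec:particular} contains the proofs of Corollary \ref{cor:examples} and Theorem \ref{thm:geometry}.

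\section{Preliminaries}

By \eqref{cond:Om} and the usual compactness argument, $\A$ is coercive on $V$. For $q,r\in L^\infty(\Om)$ with $q\ge0$, we let $R_qr\in V$ be the unique solution of
\[
\A_q(R_qr,\ph)=\io r\ph\quad\text{for all }\ph\in V,\qquad\text{where }\A_q(\psi,\ph):=\A(\psi,\ph)+\io q\psi\ph .
\]
The operator $R_q$ is symmetric in $L^2(\Om)$. The function $\tau:=R_01$ is bounded, by Stampacchia's truncation method \cite{stampacchia}. We use the maximum principle in the following form.

\begin{lemma}\label{lem:max}
Let $0\le q\in L^\infty(\Om)$, $z\in H^1(\Om)$ and $b\ge0$. Suppose that $z\ge b$ on $\Gamma$ and $\A_q(z,\ph)\ge b\ib g\ph$ for all $0\le\ph\in V$. Then
\[
z\ge b\,e^{-\|q\|_\infty\tau}\qquad\text{in }\Om .
\]
Moreover, $R_q$ preserves positivity and maps $L^\infty(\Om)$ continuously into $L^\infty(\Om)\cap C^0(\Om)$.
\end{lemma}
\begin{proof}
For $b=0$ we test with the negative part of $z$. This case shows that $R_q$ preserves positivity and that $|R_qr|\le\|r\|_\infty\tau$. Continuity in $\Om$ follows from interior regularity.

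For $b>0$ let $L:=\|q\|_\infty$ and $z_0:=be^{-L\tau}$. If $0\le\ph\in V$ is bounded, we test the equation for $\tau$ with $z_0\ph$ and find
\[
\A_q(z_0,\ph)=\io(q-L-L^2|\na\tau|^2)z_0\ph+\ib g(1+L\tau)z_0\ph\le b\ib g\ph,
\]
because $(1+t)e^{-t}\le1$. By density, the case $b=0$ applies to $z-z_0$.
\end{proof}

The next lemma is an instance of the familiar representation of a Dirichlet form by jump and killing parts, cf.\ \cite{FOT}.

\begin{lemma}\label{lem:jump}
Let $q,\mu\in L^\infty(\Om)$ be nonnegative and $T:=R_q(\mu\,\cdot)$. Let $A_j,B_j\colon\Om\to\R$, $j=1,2$, be bounded and measurable with
\[
(A_1(y)-A_1(x))(B_1(y)-B_1(x))\ge(A_2(y)-A_2(x))(B_2(y)-B_2(x))
\]
for all $x,y\in\Om$. Then
\[
\io\mu B_1\,(A_1T1-TA_1)\ge\io\mu B_2\,(A_2T1-TA_2).
\]
\end{lemma}
\begin{proof}
We fix $x$, apply $T$ in the variable $y$, and evaluate the resulting continuous functions at $x$. This gives $G_1\ge G_2$ in $\Om$ for
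\[
G_j:=T(A_jB_j)-A_jTB_j-B_jTA_j+A_jB_jT1 .
\]
Since $\io\mu\ph\,T\psi=\io\mu\psi\,T\ph$, we have $\io\mu G_j=2\io\mu B_j(A_jT1-TA_j)$.
\end{proof}

\section{The scalar equation}\label{sec:scalar}

\subsection{\textit{A priori} estimates and solvability}
Let $h$ be a primitive of $\chi$, and let $\Psi\colon\R\to(0,\infty)$ be the inverse of $n\mapsto\int_1^n\frac{D(s)}s\,ds$. Then $\Psi$ is a $C^1$ bijection with $\Psi'>0$. For $\lambda\in\R$ we put
\[
F_\lambda(s):=\Psi(h(s)+\lambda)f(s),\qquad s>0 .
\]
This function is increasing in $s$. As we will see in Lemma \ref{lem:reduction}, \eqref{system} reduces to
\begin{equation}\label{scalar}
c-c_*\in V,\qquad \A(c,\ph)+\io F_\lambda(c)\ph=\ib gc_*\ph\quad\text{for all }\ph\in V .
\end{equation}

\begin{lemma}\label{lem:solvable}
For every $\lambda\in\R$, problem \eqref{scalar} has exactly one solution $c_\lambda$ in the set $\mathcal O:=\{c\in L^\infty(\Om)\mid\essinf c>0\}$. It is continuous in $\Om$ and satisfies $c_\lambda\le\gamma$.
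\end{lemma}
\begin{proof}
Uniqueness follows from the monotonicity of $F_\lambda$ and the coercivity of $\A$.

On $(0,\gamma]$ we have $0<F_\lambda(s)\le Ls$ for some $L>0$. Let $\widetilde F$ equal $0$ on $(-\infty,0]$, $F_\lambda$ on $(0,\gamma]$, and $F_\lambda(\gamma)$ on $[\gamma,\infty)$. This function is bounded, continuous and nondecreasing. Minimizing the associated convex functional over $c_*+V$ gives a solution $c$ of \eqref{scalar} with $\widetilde F$ in place of $F_\lambda$. It is continuous by interior regularity.

Lemma \ref{lem:max}, applied to $\gamma-c$ with $q=0$ and $b=0$, gives $c\le\gamma$. Next we apply it to $c$, with $b=\essinf c_*$ and $q=\widetilde F(c)/c\in[0,L]$, where $q:=0$ on $\{c\le0\}$. This gives $c\ge be^{-L\tau}$. Hence $c\in\mathcal O$ and $\widetilde F(c)=F_\lambda(c)$.
\end{proof}

\subsection{Dependence on $\lambda$, part I: Derivative and range of the mass}
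We set
\[
n_\lambda:=\Psi(h(c_\lambda)+\lambda),\qquad M(\lambda):=\io n_\lambda,\qquad v:=\frac1f,
\]
and recall that $u=1/\chi$. When $\lambda$ is fixed, we omit the index and write
\begin{equation}\label{def:T}
\mu:=\Psi'(h(c)+\lambda)\chi(c)f(c),\qquad q:=F_\lambda'(c)=nf'(c)+\mu,\qquad T:=R_q(\mu\,\cdot).
\end{equation}

\begin{lemma}\label{lem:derivative}
The function $M$ belongs to $C^1(\R)$, and
\begin{equation}\label{Mprime}
M'(\lambda)=\io\mu\,v(c)\,\big(u(c)-T[u(c)]\big).
\end{equation}
\end{lemma}
\begin{proof}
Let $c^0$ solve \eqref{scalar} with $F_\lambda$ replaced by $0$. By Lemma \ref{lem:max}, $0\le c^0\le\gamma$. In the open set $\mathcal O\subset L^\infty(\Om)$, problem \eqref{scalar} is equivalent to $c+R_0F_\lambda(c)=c^0$. The left-hand side is a $C^1$ function of $(\lambda,c)$. Its derivative in $c$ is $I+R_0(q\,\cdot)$, which has the inverse $I-R_q(q\,\cdot)$. Since $\partial_\lambda F_\lambda(c)=\mu u(c)$, the implicit function theorem shows that $\lambda\mapsto c_\lambda\in L^\infty(\Om)$ is $C^1$, with derivative $-T[u(c)]$. Thus
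\[
M'(\lambda)=\io\Psi'(h(c)+\lambda)\big(1-\chi(c)T[u(c)]\big),
\]
which is \eqref{Mprime}.
\end{proof}

If $h$ is unbounded below, it is not obvious that large masses are attained; see the discussion in \cite{AL}. The next argument works for all sensitivities and all domains.

\begin{lemma}\label{lem:range}
We have $M(\lambda)\to0$ as $\lambda\to-\infty$ and $M(\lambda)\to\infty$ as $\lambda\to\infty$.
\end{lemma}
\begin{proof}
The first claim follows from $M(\lambda)\le|\Om|\Psi(h(\gamma)+\lambda)$.

Suppose that $M(\lambda_j)\le C$ for some sequence $\lambda_j\to\infty$, and let $c_j:=c_{\lambda_j}$. For each $\delta>0$ we have $|\{c_j>\delta\}|\,\Psi(h(\delta)+\lambda_j)\le C$, so that $c_j\to0$ in measure. Testing \eqref{scalar} with $c_j-c_*$ gives
\[
\A(c_j-c_*,c_j-c_*)\le\|\na c_*\|_2\|\na(c_j-c_*)\|_2+\gamma f(\gamma)C .
\]
Therefore $c_j\rightharpoonup0$ in $H^1(\Om)$, and the traces tend to $0$ in $L^2(\dOm)$. As $c_j=c_*$ on $\Gamma$, the set $\Gamma$ must have measure zero, and $V=H^1(\Om)$. We may now test with $1/(c_j+\delta)$ and obtain
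\[
C\max_{[0,\gamma]}f'\ge\io\frac{F_{\lambda_j}(c_j)}{c_j+\delta}\ge\ib g\,\frac{c_*-c_j}{c_j+\delta}\longrightarrow\frac1\delta\ib gc_* .
\]
Since $\ib gc_*>0$, this is impossible for small $\delta$.
\end{proof}

\subsection{Dependence on $\lambda$, part II: Monotonicity of the mass}
To bound \eqref{Mprime} from below, we compare the pair $(u(c),v(c))$ in Lemma \ref{lem:jump} with a pair $(c,\Phi(c))$. The function $\Phi$ is an infimum over chains, in the manner of Rockafellar's potential for a cyclically monotone relation \cite{rockafellar}.

\begin{lemma}\label{lem:potential}
Assume \eqref{crit}. Let $v(s)=1/s$ and $I=[\delta,\gamma]$ with $0<\delta<\gamma$. There is a bounded Borel function $\Phi\colon I\to\R$ such that for all $a,b,s\in I$
\begin{gather}
(u(b)-u(a))(v(b)-v(a))\ge(b-a)(\Phi(b)-\Phi(a)),\label{Phi1}\\
u(s)v(s)+(\gamma-s)\Phi(s)\ge0,\qquad u(s)v(s)-s\Phi(s)\ge0.\label{Phi2}
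\end{gather}
\end{lemma}
\begin{proof}
We define
\[
\Phi(s):=\inf\Big\{\frac{u(s_0)}{s_0^2}-\sum_{i=1}^k\frac{u(s_i)-u(s_{i-1})}{s_{i-1}s_i}\ \Big|\ k\ge0,\ \delta\le s_0<\dots<s_k=s\Big\}.
\]
The weights $1/(s_{i-1}s_i)$ decrease in $i$, so summation by parts gives $\Phi\ge-\delta^{-2}\max_Iu$. The choice $k=0$ gives $\Phi(s)\le u(s)/s^2$, which is the second inequality in \eqref{Phi2}. The first one follows from \eqref{crit} for $s<\gamma$ and is trivial for $s=\gamma$. Finally,
\[
\Phi(b)=\min\Big\{\frac{u(b)}{b^2},\ \inf_{\delta\le a<b}\Big(\Phi(a)-\frac{u(b)-u(a)}{ab}\Big)\Big\}.
\]
This shows that $\Phi$ is upper semicontinuous. It also implies \eqref{Phi1}, because $v(b)-v(a)=-\frac{b-a}{ab}$.
\end{proof}

It remains to use that $T$ decreases both $c$ and $\gamma-c$.

\begin{lemma}\label{lem:monotone}
Under either of the assumptions (i) and (ii) of Theorem \ref{thm:main}, $M'>0$ on $\R$.
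\end{lemma}
\begin{proof}
We abbreviate $u(c)$ and $v(c)$ by $u$ and $v$. The function $Z:=1-T1$ equals $1$ on $\Gamma$ and satisfies
\begin{equation}\label{eq:Z}
\A_q(Z,\ph)=\ib g\ph+\io nf'(c)\ph\qquad\text{for all }\ph\in V .
\end{equation}
Hence $Z>0$ by Lemma \ref{lem:max}. We rewrite \eqref{Mprime} as
\begin{equation}\label{Msplit}
M'(\lambda)=\io\mu uvZ+\io\mu v\,(uT1-Tu).
\end{equation}
In case (ii), both $u$ and $v$ are nonincreasing functions of $c$. Lemma \ref{lem:jump} with $A_2=B_2=0$ shows that the last integral is nonnegative, so $M'(\lambda)>0$.

In case (i) we have $q=n+\mu$. Let $P:=c-Tc$ and $Q:=\gamma Z-P$. On $\Gamma$ we have $P=c_*$ and $Q=\gamma-c_*$. By \eqref{scalar} and \eqref{eq:Z},
\[
\A_q(P,\ph)=\ib gc_*\ph,\qquad \A_q(Q,\ph)=\ib g(\gamma-c_*)\ph+\gamma\io n\ph\qquad\text{for all }\ph\in V .
\]
Lemma \ref{lem:max} gives $P>0$ and $Q\ge0$, and $Q\not\equiv0$ since $n>0$.

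We take $\Phi$ from Lemma \ref{lem:potential} with $0<\delta<\inf c$ and abbreviate $\Phi(c)$ by $\Phi$. By \eqref{Phi1} and Lemma \ref{lem:jump}, the last integral in \eqref{Msplit} is at least
\[
\io\mu\Phi\,(cT1-Tc)=\io\mu\Phi\,(P-cZ).
\]
Inserting $\gamma Z=P+Q$, we arrive at
\[
\gamma M'(\lambda)\ge\io\mu\Big(P\,\big[uv+(\gamma-c)\Phi\big]+Q\,\big[uv-c\Phi\big]\Big).
\]
Both square brackets are nonnegative by \eqref{Phi2}. They cannot vanish at the same point, because $c$ times the first plus $\gamma-c$ times the second equals $\gamma uv>0$. Thus the integrand is nonnegative, and it is positive on $\{Q>0\}$.
\end{proof}

\section{The system: Existence and uniqueness}\label{sec:system}

The passage from the system to the scalar equation corresponds to \cite[Lemma 4.1]{BL}.

\begin{lemma}\label{lem:reduction}
The map $\lambda\mapsto(n_\lambda,c_\lambda)$ is a bijection from $\R$ onto the set of solutions of \eqref{system}.
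\end{lemma}
\begin{proof}
If $(n,c)$ is a solution, then $\xi:=\Psi^{-1}(n)-h(c)\in H^1(\Om)$ and $D(n)\na n-n\chi(c)\na c=n\na\xi$. Testing with $\xi$ gives $\io n|\na\xi|^2=0$. Hence $\xi$ is a constant $\lambda$, and $c$ solves \eqref{scalar}. Conversely, $(n_\lambda,c_\lambda)$ has $\xi\equiv\lambda$ and is therefore a solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:reduction}, solutions of mass $m$ correspond to roots of $M(\lambda)=m$. Lemmata \ref{lem:derivative} and \ref{lem:range} provide a root. Under (i) or (ii) it is unique by Lemma \ref{lem:monotone}. Since $\Delta c=nf(c)>0$, the function $c$ is not constant. Neither is $n$, which is a strictly increasing function of $c$.
\end{proof}

\section{The system: Non-uniqueness}\label{sec:nonunique}

In this section we consider the Robin problem with $D\equiv d$, so that $\Psi(\xi)=e^{\xi/d}$. We allow any $f$ as in \eqref{cond:coeff}, and we assume that there are $k\ge1$ and $0<s_0<\dots<s_k<\gamma$ with
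\begin{equation}\label{badchain}
E:=\frac{f'(s_0)}{f(s_0)}u_0v_0+\sum_{i=1}^k\frac{(u_i-u_{i-1})(v_i-v_{i-1})}{s_i-s_{i-1}}+\frac{u_kv_k}{\gamma-s_k}<0,
\end{equation}
where $u_i:=u(s_i)$ and $v_i:=v(s_i)$. For $f(s)=s$, this says precisely that \eqref{crit} fails. We put $h_i:=h(s_i)$ and normalize $h$ by $h_0=0$.

\subsection{A chain of compartments}
We first describe a discrete model. Oxygen passes from a reservoir at level $s_{k+1}:=\gamma$ through compartments $k,k-1,\dots,0$, with conductances
\[
K_i:=\frac{1+i\eta}{s_i-s_{i-1}},\qquad 1\le i\le k+1,
\]
where $\eta>0$. For small $|\lambda|$, we define levels $y_0<\dots<y_{k+1}$ by $h(y_i)+\lambda=h_i$ for $i\le k$ and $y_{k+1}:=\gamma$. The fluxes, the amounts consumed and the total mass are
\[
j_0:=0,\qquad j_i:=K_i(y_i-y_{i-1}),\qquad p_i:=j_{i+1}-j_i,\qquad M_*(\lambda):=\sum_{i=0}^kp_iv(y_i).
\]
At $\lambda=0$ we have $p_0=1+\eta$, $p_1=\dots=p_k=\eta$, and $\frac{dy_i}{d\lambda}=-u_i$ for $i\le k$. Summation by parts yields
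\[
M_*'(0)=\sum_{i=1}^kK_i(u_i-u_{i-1})(v_i-v_{i-1})+K_{k+1}u_kv_k+\sum_{i=0}^kp_i\frac{f'(s_i)}{f(s_i)}u_iv_i=E+O(\eta).
\]
We fix $\eta$ so small that $M_*'(0)<0$. Then we fix $\lambda_1<\lambda_2$ near $0$ such that $p_0,\dots,p_k$ are positive at both values and
\begin{equation}\label{discretefold}
M_*(\lambda_1)>M_*(\lambda_2).
\end{equation}

Next we list the properties that make a domain behave like this model. All $o(1)$ terms refer to $d\to0$. Suppose that for every small $d>0$ we are given
\begin{itemize}
\item a bounded Lipschitz domain $\Om$ and a number $\eps>0$,
\item Lipschitz functions $1=U_0\ge U_1\ge\dots\ge U_k\ge0$ on $\overline\Om$,
\item bounded probability densities $\pi_0,\dots,\pi_k$ on $\Om$ and $\pi_{k+1}$ on $\dOm$.
\end{itemize}
We write $\pi_i(\ph)$ for the integral of $\ph$ against $\pi_i$, and
\[
\langle\ph,\psi\rangle:=\frac1\eps\io\na\ph\cdot\na\psi,\qquad\|\ph\|:=\langle\ph,\ph\rangle^{1/2},\qquad[\ph]:=\|\ph\|+\|\ph\|_\infty .
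\]
We call such a family a \emph{realization} of the chain if the following conditions hold.
\begin{itemize}
\item[(R1)] $\pi_i(U_i)=1$ for $0\le i\le k$.
\item[(R2)] $|\{U_i>0\}|\le e^{(-h_i+o(1))/d}$ and $\io\pi_i^2\le e^{(h_i+o(1))/d}$ for $0\le i\le k$.
\item[(R3)] Uniformly in $\ph\in H^1(\Om)\cap L^\infty(\Om)$,
\begin{align*}
\langle U_i,\ph\rangle&=K_i\big(\pi_i(\ph)-\pi_{i-1}(\ph)\big)+o(1)[\ph]\qquad\text{for }1\le i\le k,\\
\pi_{k+1}(\ph)&=\pi_k(\ph)+o(1)[\ph].
\end{align*}
\end{itemize}

\begin{lemma}\label{lem:limit}
Given a realization, let $g:=\eps K_{k+1}\pi_{k+1}$. Then
\begin{equation}\label{masslimit}
\eps^{-1}M(\lambda+d\log\eps)\to M_*(\lambda)\qquad\text{as }d\to0,\quad\text{for }\lambda\in\{\lambda_1,\lambda_2\}.
\end{equation}
Consequently, for small $d$ there is a non-empty open interval of masses, each of which belongs to at least three solutions.
\end{lemma}
\begin{proof}
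Let $(n,c)$ be the solution with parameter $\lambda+d\log\eps$, and let $F:=F_\lambda$. Then $n=\eps e^{(h(c)+\lambda)/d}$, and \eqref{scalar} becomes
\begin{equation}\label{rescaled}
\langle c,\ph\rangle+K_{k+1}\pi_{k+1}((c-\gamma)\ph)+\io F(c)\ph=0 .
\end{equation}
Taking $\ph=1$ and $\ph=c$, we see that $\io F(c)\le K_{k+1}\gamma$ and that $[c]$ is bounded.

We compare $c$ with
\[
\widetilde c:=y_0+\sum_{i=1}^k(y_i-y_{i-1})U_i .
\]
Inserting $\ph=U_i$ in (R3) shows that $[U_i]$ is bounded and, by (R1), that $\pi_{k+1}(1-U_k)\to0$. Hence $\pi_{k+1}(|\widetilde c-y_k|)\to0$, and (R3) gives
\[
\langle\widetilde c,\ph\rangle+K_{k+1}\pi_{k+1}((\widetilde c-\gamma)\ph)=-\sum_{i=0}^kp_i\pi_i(\ph)+o(1)[\ph].
\]
Thus $z:=c-\widetilde c$ has bounded $[z]$ and satisfies
\begin{equation}\label{difference}
\langle z,\ph\rangle+K_{k+1}\pi_{k+1}(z\ph)=\sum_{i=0}^kp_i\pi_i(\ph)-\io F(c)\ph+o(1)[\ph].
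\end{equation}

Let $t\in(0,y_0)$. Since $h(y_i-t)+\lambda<h_i<h(y_i+t)+\lambda$, condition (R2) implies
\[
|\{U_i>0\}|\,F(y_i-t)\to0\qquad\text{and}\qquad\Big(\int_{\{c>y_i+t\}}\pi_i\Big)^2\le\frac{K_{k+1}\gamma}{F(y_i+t)}\io\pi_i^2\to0 .
\]
As $t$ is arbitrary, the second limit yields $\pi_i((c-y_i)_+)\to0$. To use the first, note that $\widetilde c(x)\le y_i$ if $i$ is the largest index with $U_i(x)>0$. Separating the set $\{c<\widetilde c-t\}$ from its complement, we obtain
\[
-\io F(c)z\le tK_{k+1}\gamma+\gamma\sum_{i=0}^k|\{U_i>0\}|\,F(y_i-t).
\]
Therefore $\limsup_{d\to0}\big(-\io F(c)z\big)\le0$.

By (R1), $\pi_i(\widetilde c)\ge y_i$. With $\ph=z$, identity \eqref{difference} now gives
\[
\|z\|^2+K_{k+1}\pi_{k+1}(z^2)+\sum_{i=0}^kp_i\,\pi_i((y_i-c)_+)\le o(1).
\]
Since all $p_i$ are positive, $\|z\|$, $\pi_{k+1}(z^2)$ and $\pi_i(|c-y_i|)$ tend to zero.

Finally, we take $\ph=v(\max\{c,y_0/2\})$ in \eqref{difference}. Here $[\ph]$ is bounded, so that
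\[
\io F(c)\ph\to\sum_{i=0}^kp_iv(y_i)=M_*(\lambda).
\]
On $\{c\ge y_0/2\}$ we have $F(c)\ph=n/\eps$. On the complement, both functions lie between $0$ and $e^{(h(y_0/2)+\lambda)/d}$. Their integrals over the complement tend to zero, because $h(y_0/2)+\lambda<0$ and $|\Om|\le e^{o(1)/d}$. This proves \eqref{masslimit}.

For small $d$, \eqref{discretefold} and \eqref{masslimit} give $M(\lambda_1+d\log\eps)>M(\lambda_2+d\log\eps)$. By Lemma \ref{lem:range} and continuity, $M$ takes each value strictly between these two numbers at least three times. Lemma \ref{lem:reduction} completes the proof.
\end{proof}

\subsection{Realization in a prescribed domain}
In a given domain, the compartments will be nested clusters of small spots at the boundary. We place the spots at random, as in the theory of randomly perforated domains \cite{PV}.

\begin{lemma}\label{lem:spots}
Let $N\ge3$ and let $\Om$ be a bounded $C^{2+\beta}$ domain. Then there is a realization in this fixed domain with $\pi_{k+1}\in C^{1+\beta}(\dOm)$.
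\end{lemma}
\begin{proof}
We fix $\delta\in(0,1)$ and first work in the half-space $H:=\{x_N>0\}$. Constants $C$ are independent of $d$ and $\delta$, while $C_\delta$ may depend on $\delta$.

\emph{Step 1: One spot.} Let $G(x,y)=c_N(|x-y|^{2-N}+|x-\bar y|^{2-N})$ be the Neumann function of $H$, where $\bar y$ is the mirror image of $y$. For a measure $\omega$ on $\overline H$, the energy $\mathcal I(\omega):=\iint G\,d\omega\,d\omega$ is the squared norm of $\omega$ as a functional on $\dot H^1(H)$, normed by $\|\na\cdot\|_2$. Projecting $\omega$ onto $\partial H$ does not decrease $\mathcal I(\omega)$.

There are a compactly supported Lipschitz function $U\colon\overline H\to[0,1]$ and a smooth, compactly supported probability density $\omega$ on $\partial H$ such that
\[
U=1\text{ near }\supp\omega,\qquad\int_H|\na U|^2=1,\qquad\mathcal I(\omega)\le1+\delta .
\]
Indeed, a closed $(N-1)$-dimensional disc in $\partial H$ has positive capacity, and the energy of its normalized equilibrium measure is the reciprocal of that capacity \cite[Chapter II]{landkof}. We choose $U$ almost optimal in the definition of the capacity. We then mollify the equilibrium measure within $\partial H$, which does not increase its energy. This gives $\mathcal I(\omega)\int_H|\na U|^2\le1+\delta$, and a dilation normalizes $U$.

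Let $\widetilde\omega$ be the product of $\omega$ with the uniform distribution on $0<x_N<t_0$, where $t_0$ is so small that $U=1$ on $\supp\widetilde\omega$.

\emph{Step 2: The clusters.} For $1\le i\le k$ we put
\[
\rho_i:=\exp\Big(-\frac{h_1}{Nd}-\frac{h_i-h_1}{2d}\Big),\qquad\eps:=\frac{\rho_1^{N-2}}{K_1},\qquad\text{so that}\qquad\eps\rho_i^2=\frac{e^{-h_i/d}}{K_1}.
\]
Since $\rho_{i-1}/\rho_i\to\infty$, there are positive integers $J_2,\dots,J_k$ such that $L_1:=1$ and $L_i:=J_2\cdots J_i$ satisfy
\[
r_i^{-1}:=L_i\rho_i^{N-2}=\eps(K_i+o(1)).
\]
Let $X_{l,j}$, for $2\le l\le k$ and $1\le j\le J_l$, be independent random points with law $\omega$. The $L_i$ centres of generation $i$ are
\[
x_\alpha:=\sum_{l=2}^i\rho_{l-1}X_{l,\alpha_l},\qquad\alpha=(\alpha_2,\dots,\alpha_i),\quad1\le\alpha_l\le J_l .
\]
The only centre of generation $1$ is the origin. Let $U_i(x):=\max_\alpha U((x-x_\alpha)/\rho_i)$. Let $\pi_i$ be the average over $\alpha$ of the images of $\widetilde\omega$ under $x\mapsto x_\alpha+\rho_ix$. We define $\pi_{k+1}$ like $\pi_k$, but with $\omega$ in place of $\widetilde\omega$.

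We have $\pi_i(U_i)=\pi_{k+1}(U_k)=1$. For small $d$, also $U_{i-1}=1$ on $\supp U_i$, because $U=1$ near $\supp\omega$. Moreover,
\begin{equation}\label{spotsize}
\int_H|\na U_i|^2\le r_i^{-1},\qquad|\{U_i>0\}|\le C_\delta L_i\rho_i^N\le C_\delta e^{-h_i/d}.
\end{equation}

\emph{Step 3: Choice of the centres.} We expand $\mathcal I(\pi_i)$ as an average over pairs $(\alpha,\alpha')$. Let $l\in\{1,\dots,i\}$ be the last generation up to which $\alpha$ and $\alpha'$ agree. The pairs with a given $l$ make up a fraction of at most $1/L_l$ of all pairs.

If $l=i$, the pair contributes at most $\rho_i^{2-N}\mathcal I(\omega)$. If $l<i$, we project both measures onto $\partial H$ and take the expectation over the two independent points $X_{l+1,\alpha_{l+1}}$ and $X_{l+1,\alpha'_{l+1}}$. Each measure then becomes an average of translates of $\omega$ dilated by $\rho_l$. By the Cauchy--Schwarz inequality, their mutual energy is at most $\rho_l^{2-N}\mathcal I(\omega)$. Hence
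\[
\mathbb E\,\mathcal I(\pi_i)\le(1+\delta)S_i,\qquad\text{where }S_i:=r_1+\dots+r_i\le C/\eps .
\]
The same holds for $\pi_{k+1}$, with $S_{k+1}:=S_k$.

For $i\le k$ we expand $\int_H\pi_i^2$ in the same way. The density belonging to $\alpha$, averaged over $X_{l+1,\alpha_{l+1}}$ if $l<i$, is at most $C_\delta\rho_l^{1-N}\rho_i^{-1}$. Therefore
\[
\mathbb E\int_H\pi_i^2\le C_\delta\sum_{l=1}^i\frac{r_l}{\rho_l\rho_i}\le\frac{C_\delta}{\eps\rho_i^2}\le C_\delta e^{h_i/d}.
\]

Let $W_i:=\sum_{l=1}^ir_lU_l$ and $W_{k+1}:=W_k$. Then $\pi_i(W_i)=S_i$. At almost every point at most one of the gradients $\na U_l$ is non-zero, so $\int_H|\na W_i|^2\le S_i$ by \eqref{spotsize}. The squared norm of the functional $\psi\mapsto\pi_i(\psi)-\int_H\na W_i\cdot\na\psi$ is thus at most $\mathcal I(\pi_i)-S_i$, and its expectation is at most $\delta S_i$. By Markov's inequality, we can choose the centres so that simultaneously
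\begin{equation}\label{halfspace}
\begin{aligned}
\Big|\pi_i(\psi)-\int_H\na W_i\cdot\na\psi\Big|&\le C\sqrt{\delta/\eps}\,\|\na\psi\|_2&&\text{for }1\le i\le k+1,\ \psi\in\dot H^1(H),\\
\int_H\pi_i^2&\le C_\delta e^{h_i/d}&&\text{for }1\le i\le k .
\end{aligned}
\end{equation}

\emph{Step 4: Transfer to $\Om$.} Let $\Theta$ be a $C^{2+\beta}$ boundary chart that maps a neighbourhood of $0$ in $\overline H$ onto a neighbourhood of a boundary point in $\overline\Om$, with orthogonal derivative at $0$. All supports above shrink to $0$ as $d\to0$. We transport the functions $U_i$ and the measures $\pi_i$ by $\Theta$, and we set $U_0:=1$ and $\pi_0:=1/|\Om|$. Then $\pi_{k+1}\in C^{1+\beta}(\dOm)$, and (R1) and (R2) hold.

Given $\ph\in H^1(\Om)$, we apply \eqref{halfspace} to $\psi:=\zeta\cdot(\ph\circ\Theta-\pi_0(\ph))$, where $\zeta$ is a fixed cut-off function equal to $1$ near $0$. Poincar\'e's inequality gives $\|\na\psi\|_2\le C\sqrt\eps\,\|\ph\|$. The metric induced by $\Theta$ tends to the Euclidean one on $\supp U_l$, so \eqref{spotsize} yields
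\[
r_l\int_H\na U_l\cdot\na\psi=K_l^{-1}\langle U_l,\ph\rangle+o(1)\|\ph\|.
\]
Consequently,
\[
\Big|\pi_i(\ph)-\pi_0(\ph)-\sum_{l=1}^{\min\{i,k\}}K_l^{-1}\langle U_l,\ph\rangle\Big|\le(C\sqrt\delta+o(1))\|\ph\|\qquad\text{for }1\le i\le k+1 .
\]
We subtract consecutive estimates and let $\delta=\delta(d)$ tend to zero sufficiently slowly. This gives (R3) and preserves (R2).
\end{proof}

\subsection{Realization with constant permeability}
If the domain may be chosen, we can use rooms joined by thin tubes, a device familiar from \cite{matano}. A corrugated wall makes almost all the oxygen enter through the last room.

\begin{lemma}\label{lem:rooms}
For $N\ge2$ there is a realization in smooth domains for which $\pi_{k+1}$ is constant on $\dOm$.
\end{lemma}
\begin{proof}
Let $B_0,\dots,B_k$ be balls of volumes $e^{-h_i/d}\le1$, centred on the $x_1$-axis. We arrange that they meet this axis in intervals $(a_i,b_i)$ with $a_i-b_{i-1}=1/K_i$.

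Write $B_k=\{|(x_2,\dots,x_N)|<\varrho(x_1)\}$, and let $\bar x$ be the midpoint of $(a_k,b_k)$. We add $\zeta(x_1-\bar x)\sin(j(x_1-\bar x))$ to $\varrho^{N-1}$, where $\zeta$ is a small even bump function. This preserves the volume. We take $j$ so large that the new set, again called $B_k$, has surface area at least $1/d$.

Now we join the centres of $B_0$ and $B_k$ by a circular cylinder whose cross-section has measure $\eps$. The number $\eps$ will be small, depending on $d$. We round off the edges of the resulting solid of revolution by adding a set of volume at most $\eps^2$. This gives a smooth domain $\Om$, and the area of the symmetric difference of $\dOm$ and $\partial B_k$ is bounded independently of $d$.

Let $\pi_i$ be uniform on $B_i$ for $i\le k$, and let $\pi_{k+1}$ be uniform on $\dOm$. For $i\ge1$, let $U_i$ equal $0$ for $x_1\le b_{i-1}$, equal $1$ for $x_1\ge a_i$, and be affine in between. Then (R1) and (R2) hold if $\eps$ is small enough.

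Let $\bar\ph(x_1)$ denote the mean of $\ph$ over the cross-section of the cylinder. Then $\|\bar\ph'\|_2\le\|\ph\|$, and
\[
\langle U_i,\ph\rangle=K_i\big(\bar\ph(a_i)-\bar\ph(b_{i-1})\big)+O(\sqrt\eps)\|\ph\|.
\]
Let $t$ be an endpoint of $(a_i,b_i)$ through which the cylinder passes. We choose a compact interval $J\subset(a_i,b_i)$, independent of $\eps$, that lies on the axis of the cylinder and within distance $d$ of $t$. For small $\eps$, the part of the cylinder over $J$ lies in $B_i$. We fix $r>2$ with $H^1(B_i)\subset L^r(B_i)$. The H\"older and Sobolev--Poincar\'e inequalities give
\[
|\bar\ph(t)-\pi_i(\ph)|\le\sqrt d\,\|\ph\|+(\eps|J|)^{-1/r}\|\ph-\pi_i(\ph)\|_{L^r(B_i)}\le\big(\sqrt d+C(d)\eps^{\frac12-\frac1r}\big)\|\ph\|.
\]
Likewise, the trace inequality in $B_k$ and the bounds on the areas give
\[
|\pi_{k+1}(\ph)-\pi_k(\ph)|\le Cd\,\|\ph\|_\infty+C(d)\sqrt\eps\,\|\ph\|.
\]
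Choosing $\eps=\eps(d)$ sufficiently small, we obtain (R3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
If $f(s)=s$ and \eqref{crit} fails, then \eqref{badchain} holds for some chain. Lemma \ref{lem:limit} gives (i) when combined with Lemma \ref{lem:spots}, and (ii) when combined with Lemma \ref{lem:rooms}.

If $\chi$ fails to be nondecreasing on $(0,\gamma]$, there are $s_0<s_1<\gamma$ with $u_1>u_0$. For $t\in(0,1)$ we choose $f$ as in \eqref{cond:coeff} with $f(s_0)=t$, $f'(s_0)=0$ and $f(s_1)=1$. Then
\[
E=\frac{(u_1-u_0)(1-1/t)}{s_1-s_0}+\frac{u_1}{\gamma-s_1}
\]
is negative for small $t$, and the same lemmata apply.
\end{proof}

\section{Particular sensitivities and particular domains}\label{sec:particular}
From now on, $f(s)=s$.

\subsection{Power laws and the receptor law}
\begin{proof}[Proof of Corollary \ref{cor:examples}]
(a) The function $\sigma(s):=u(s)/s$ is nonincreasing. Hence
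\[
\frac{u(s_i)-u(s_{i-1})}{s_{i-1}s_i}=\frac{\sigma(s_i)}{s_{i-1}}-\frac{\sigma(s_{i-1})}{s_i}\le\sigma(s_0)\Big(\frac1{s_{i-1}}-\frac1{s_i}\Big),
\]
and the sum over $i$ is at most $u(s_0)/s_0^2$.

(b) For $\theta\le1$ we use (a). For $\theta>1$ we take $k=1$, fix $s_1$, and let $s_0\to0$. The left-hand side of \eqref{crit} grows like $1/s_0$, while the right-hand side is $O(s_0^{\theta-2}+1)$. Thus \eqref{crit} fails. The substitution $c\mapsto c/\gamma$ turns the Robin problem with $D\equiv1$ into the one with saturation level $1$, sensitivity $s^{-\theta}$ and $d=\gamma^{\theta-1}/\kappa$. So Theorem \ref{thm:sharp} applies for small $\gamma$.

(c) Let $\widehat u$ be the piecewise affine interpolant of $u$ at $a=s_0<\dots<s_k=b$. The left-hand side of \eqref{crit} equals
\[
\int_a^b\frac{\widehat u'(s)}{s^2}\,ds=\frac{u(b)}{b^2}-\frac{u(a)}{a^2}+2\int_a^b\frac{\widehat u(s)}{s^3}\,ds .
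\]
If $u$ is convex and $a,b$ are fixed, this is largest for $k=1$. Thus \eqref{crit} is equivalent to
\[
(\gamma-b)\big(au(b)-(a+b)u(a)\big)\le a^2u(b)\qquad\text{for all }0<a<b<\gamma,
\]
that is, to $\gamma\le\gamma_*$.

For the receptor law, the expression to be minimized is
\[
b+\frac{(1+b)^2}{\ell},\qquad\text{where}\quad0<\ell:=\frac{b^2}a-\frac b{a^2}-a-b-2\le\frac{b^3}4-b-2 .
\]
At $(a,b)=(\frac12,\frac92)$ it equals $\frac{200}{31}$. It is at least $6$, because
\[
4(1+b)^2-(6-b)(b^3-4b-8)=(b^2-3b-5)^2+(b-3)^2+18>0 .\qedhere
\]
\end{proof}

\subsection{Intervals, balls and mean convex domains}
In the situations of Theorem \ref{thm:geometry}, the condition on $\chi$ is replaced by subharmonicity of $\log c$. We fix $\lambda$, write $F:=F_\lambda$, and put $w:=T[u(c)]\ge0$. By elliptic regularity, $c\in C^2(\overline\Om)$ and $w\in W^{2,r}(\Om)$ for all $r<\infty$, and
\begin{equation}\label{eq:w}
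\Delta w=qw-\mu u(c)<qw .
\end{equation}
Since $q=n+\mu$, formula \eqref{Mprime} reads $M'(\lambda)=\io(nw-\Delta w)/c$. Using $\Delta\log c=n-|\na c|^2/c^2$ and Green's formula, we obtain
\begin{equation}\label{Mgreen}
M'(\lambda)=2\io\frac wc\,\Delta\log c-\ib\frac wc\,\partial_\nu\log c-\ib\frac{\partial_\nu w}c .
\end{equation}

\begin{lemma}\label{lem:radial}
For the Robin problem in an interval, or in a ball with constant $g$, we have $M'>0$.
\end{lemma}
\begin{proof}
Let $\Om=B_R(0)$. By uniqueness, $c$ and $w$ are radial. From $(r^{N-1}c')'=r^{N-1}nc$ we get $c'>0$ on $(0,R]$ and $c''\le nc$. As $n$ is increasing in $r$, it follows that $(c')^2\le n\,(c^2-c(0)^2)$. Hence $\Delta\log c>0$.

Differentiating the equation for $c$ gives $\Delta(c')=(q+\frac{N-1}{r^2})c'\ge qc'$ for $r>0$. Let $b:=w(R)/c'(R)\ge0$ and $z:=w-bc'$. By \eqref{eq:w}, $\Delta z<qz$ on $(0,R)$, while $z(0)\ge0=z(R)$. A nonpositive interior minimum is impossible, so $z>0$ on $(0,R)$. With $p:=c'/c$ we conclude that
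\[
2\int_0^R\frac wc\,(r^{N-1}p)'\,dr>2b\int_0^Rp\,(r^{N-1}p)'\,dr\ge b\int_0^R(r^{N-1}p^2)'\,dr=R^{N-1}\frac{w(R)}{c(R)}\,p(R).
\]
So the first two terms of \eqref{Mgreen} have a positive sum. The third is nonnegative, because $\partial_\nu w=-gw$.

In an interval with arbitrary $g$, the function $c$ is strictly convex and $\partial_\nu c\ge0$ at both ends. Hence $c'$ vanishes at exactly one point $x_0\in\overline\Om$. The above argument, with $r=|x-x_0|$, applies on each side of $x_0$. If $x_0$ is an endpoint, it contributes nothing to the second term of \eqref{Mgreen}.
\end{proof}

For Dirichlet data we use the $P$-function method of Payne and Stakgold; see \cite{sperb}.

\begin{lemma}\label{lem:meanconvex}
In the situation of Theorem \ref{thm:geometry} (ii), we have $M'>0$.
\end{lemma}
\begin{proof}
The function $P:=|\na c|^2-2\int_0^cF(s)\,ds$ belongs to $C^1(\overline\Om)\cap W^{2,r}_{\mathrm{loc}}(\Om)$ for all $r<\infty$. It satisfies $\na P=2\na^2c\,\na c-2F(c)\na c$. On $\{P>0\}$ we have $\na c\ne0$, and therefore
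\[
\Delta P=2|\na^2c|^2-2F(c)^2\ge\frac{2F(c)}{|\na c|^2}\,\na c\cdot\na P .
\]
On $\dOm$ we have $\partial_\nu P=-2\mathcal H(\partial_\nu c)^2\le0$, where $\mathcal H$ is the sum of the principal curvatures. If $\max P$ were positive, the strong maximum principle and Hopf's lemma would force $P$ to be constant. But $P<0$ at an interior minimum of $c$. Hence $|\na c|^2\le2\int_0^cF(s)\,ds\le nc^2$, that is, $\Delta\log c\ge0$.

On $\dOm$ we have $w=0$, and $\partial_\nu w<0$ by \eqref{eq:w} and Hopf's lemma. Now \eqref{Mgreen} gives $M'(\lambda)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geometry}]
By Lemmata \ref{lem:range}, \ref{lem:radial} and \ref{lem:meanconvex}, $M$ is a bijection from $\R$ onto $(0,\infty)$. The claim follows from Lemma \ref{lem:reduction}.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{AL} J.~Ahn and J.~Lankeit. Stationary states of a chemotaxis consumption system with singular sensitivity and inhomogeneous boundary conditions. arXiv:2406.18750.

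\bibitem{braukhoff} M.~Braukhoff. Global (weak) solution of the chemotaxis-Navier--Stokes equations with non-homogeneous boundary conditions and logistic growth. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 34 (2017).

\bibitem{BL} M.~Braukhoff and J.~Lankeit. Stationary solutions to a chemotaxis-consumption model with realistic boundary conditions for the oxygen. \emph{Math. Models Methods Appl. Sci.} 29 (2019); arXiv:1902.01167.

\bibitem{CLWY} J.~A. Carrillo, J.~Li, Z.-A. Wang and W.~Yang. Boundary spike-layer solutions of the multi-dimensional singular Keller--Segel system: Existence, profiles and stability. \emph{Proc. London Math. Soc.}, doi:10.1112/plms.70122; arXiv:2410.09572.

\bibitem{CLS} X.~Cheng, X.~Lai and X.~Song. Nonlinear stability of nonconstant steady states in chemotaxis--consumption systems with general motility. arXiv:2609.34202.

\bibitem{FLM} M.~Fuest, J.~Lankeit and M.~Mizukami. Long-term behaviour in a parabolic--elliptic chemotaxis--consumption model. \emph{J. Differential Equations} 271 (2021); arXiv:2004.09262.

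\bibitem{FOT} M.~Fukushima, Y.~Oshima and M.~Takeda. \emph{Dirichlet Forms and Symmetric Markov Processes}. De Gruyter, 1994.

\bibitem{HK} F.~Heihoff and P.~Knosalla. A chemotaxis-consumption model with boundary inflow of a nutrient, steady states. arXiv:2607.08916.

\bibitem{KS} E.~F. Keller and L.~A. Segel. Traveling bands of chemotactic bacteria: a theoretical analysis. \emph{J. Theoret. Biol.} 30 (1971).

\bibitem{landkof} N.~S. Landkof. \emph{Foundations of Modern Potential Theory}. Springer, 1972.

\bibitem{LW} J.~Lankeit and M.~Winkler. Radial solutions to a chemotaxis-consumption model involving prescribed signal concentrations on the boundary. \emph{Nonlinearity} 35 (2022); arXiv:2103.07232.

\bibitem{survey} J.~Lankeit and M.~Winkler. Depleting the signal: Analysis of chemotaxis-consumption models -- A survey. \emph{Stud. Appl. Math.} 151 (2023); arXiv:2304.02449.

\bibitem{LS} I.~R. Lapidus and R.~Schiller. Model for the chemotactic response of a bacterial population. \emph{Biophys. J.} 16 (1976).

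\bibitem{LWY} C.-C. Lee, Z.-A. Wang and W.~Yang. Boundary-layer profile of a singularly perturbed nonlocal semi-linear problem arising in chemotaxis. \emph{Nonlinearity} 33 (2020).

\bibitem{LiLi} X.~Li and J.~Li. Stability of stationary solutions to a multidimensional parabolic--parabolic chemotaxis-consumption model. \emph{Math. Models Methods Appl. Sci.} 33 (2023).

\bibitem{matano} H.~Matano. Asymptotic behavior and stability of solutions of semilinear diffusion equations. \emph{Publ. Res. Inst. Math. Sci.} 15 (1979).

\bibitem{PV} G.~C. Papanicolaou and S.~R.~S. Varadhan. Diffusion in regions with many small holes. In \emph{Stochastic Differential Systems}, Lecture Notes in Control and Information Sciences 25. Springer, 1980.

\bibitem{rockafellar} R.~T. Rockafellar. Characterization of the subdifferentials of convex functions. \emph{Pacific J. Math.} 17 (1966).

\bibitem{sperb} R.~P. Sperb. \emph{Maximum Principles and Their Applications}. Academic Press, 1981.

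\bibitem{stampacchia} G.~Stampacchia. Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus. \emph{Ann. Inst. Fourier} 15 (1965).

\bibitem{tuval} I.~Tuval, L.~Cisneros, C.~Dombrowski, C.~W. Wolgemuth, J.~O. Kessler and R.~E. Goldstein. Bacterial swimming and oxygen transport near contact lines. \emph{Proc. Natl. Acad. Sci. USA} 102 (2005).

\bibitem{YA} S.-O. Yang and J.~Ahn. Long time asymptotics of small mass solutions for a chemotaxis-consumption system involving prescribed signal concentrations on the boundary. \emph{Nonlinear Anal. Real World Appl.} 79 (2024).

\end{thebibliography}
}

\end{document}
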